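\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\An}{\mathcal A_n}
\newcommand{\FF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\vac}{v_\emptyset}
\newcommand{\Hb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the Maulik--Oblomkov formula for the\\
Hilbert scheme of points on $\An$-resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Maulik and Oblomkov which expresses the
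two-point genus $0$ invariants of $\Hb(\An)$ through the basic representation of
$\widehat{\mathfrak{gl}}(n+1)$. A dimension count and the product formula leave one
unknown series for each multiplicity $d$ of a root. The series for $d=1$ is the
localization contribution of a single line. The others are forced by the
commutativity of two divisor operators on $\Hb(\AAA_2)$. The same line also recovers
the quantum corrections found by Okounkov and Pandharipande for $\Hb(\CC^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The minimal resolution $\An$ of the Kleinian singularity $\CC^2/\ZZ_{n+1}$ carries a
holomorphic symplectic form and an action of the torus $T=(\CC^*)^2$. Both pass to the
Hilbert schemes of points $\Hb_m(\An)$, whose equivariant cohomology groups together
form a Fock space \cite{nak,groj,qw}. The two-point genus $0$ Gromov--Witten
invariants define an operator $\Theta$ on this space. Its derivatives are the quantum
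corrections to multiplication by divisors.

Maulik and Oblomkov \cite[Theorem 2.1]{mo} found a closed formula for $\Theta$ in terms
of $\widehat{\mathfrak{gl}}(n+1)$. In this paper we reprove it, for all $m$ and $n$
and for the full torus. The main observation is that multiple covers never have to be
computed, because associativity on $\Hb(\AAA_2)$ determines them from the curves of
degree one. In degree one, suitable insertions leave a single line, and the trees
attached to its ends sum to a coefficient of an explicit exponential.

\subsection{Relation to other proofs}

The proof in \cite{mo} extends the method of Okounkov and Pandharipande \cite{op} for
the plane. It works modulo $(t_1+t_2)^2$ in the basis of Jack polynomials. It
classifies unbroken chains of torus orbits, reduces to two families of correlators by
the branching rules for Schur functions, and evaluates these in every degree. The
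same properties are then verified for the proposed operator, by diagonalizing some of
its blocks. The theorem was later subsumed in the work of Maulik and Okounkov on quiver
varieties \cite[Chapter 10]{mok}, which rests on stable envelopes, Yangians and shift
operators. A related formula for elliptic surfaces is proved in \cite{obp} by
wall-crossing and the GW/PT correspondence.

None of these tools appears below, and no result of \cite{mo} is used. We need general
properties of Gromov--Witten invariants and the Frenkel--Kac construction. Like
\cite{mo}, we also use the formula of \cite{op} for the plane. Section~\ref{plane}
shows that our argument can replace the localization calculation behind that formula
as well.

\subsection{Sources of the ideas}

Reduction to $\AAA_1$ by deforming the surface goes back to \cite{bkl}. It was proposed
for Hilbert schemes by Bryan, and is sketched in \cite[Section 7.3]{mo} to treat types
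$D$ and $E$. We combine it with a dimension count in the style of Braverman, Maulik and
Okounkov \cite{bmo}. Proposition~\ref{pure} sharpens the factorization property of
\cite[Section 3.4]{mo}. Summing the trees at the end of an edge by a descendent series
is Givental's technique \cite{giv}. The link between associativity and root systems
appears for $m=1$ in \cite{bg}, and Oberdieck \cite{ob} uses the commutativity of
divisor operators on Fock space for $K3$ surfaces. The identity in
Lemma~\ref{casimir} is the one behind the flatness of the Casimir connection \cite{mtl}.

\section{Statement of the theorem}

\subsection{The surface and its roots}

Throughout, we write
$$\hbar=t_1+t_2,\qquad y=-q,\qquad K=\QQ(t_1,t_2)((q)).$$
The surface $\An$ is covered by $T$-invariant charts $U_i\cong\CC^2$, centered at the
fixed points $p_1,\dots,p_{n+1}$. The exceptional curve $E_i$ joins $p_i$ to $p_{i+1}$.
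We use the same symbols for the equivariant classes of these points and curves. The
two tangent weights at each $p_i$ are linearly independent and add up to $\hbar$.

Under the equivariant Poincar\'e pairing, the $p_i$ form an orthogonal basis over $K$,
and $\la p_i,E_j\ra\neq0$ exactly when $p_i\in E_j$. Moreover
$\la1,1\ra=1/((n+1)t_1t_2)$ and $\la1,E_i\ra=0$, while $(\la E_i,E_j\ra)$ is minus the
Cartan matrix. Let $\omega_i$ be the basis of $\bigoplus\QQ E_i$ dual to the $E_i$.
The positive roots are the classes
$$\alpha_{ij}=E_i+\dots+E_{j-1},\qquad 1\le i<j\le n+1.$$

\subsection{Fock space}

Let $\FF=\bigoplus_m\FF^{(m)}$, where $\FF^{(m)}=H_T^*(\Hb_m(\An))\otimes K$. The
Nakajima operators satisfy
\begin{equation}\label{heis}
[\pp_k(\gamma),\pp_l(\gamma')]=-k\,\delta_{k+l,0}\la\gamma,\gamma'\ra,\qquad
\pp_k(\gamma)^*=(-1)^k\pp_{-k}(\gamma).
\end{equation}
Acting on the vacuum $\vac$ identifies $\FF$ with the polynomial ring in the creation
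operators. For a partition $\lambda$ of $m$ and a list $\gamma$ of $l(\lambda)$
classes, put
$$\pp_{-\lambda}(\gamma)=\prod_k\pp_{-\lambda_k}(\gamma_k),\qquad
|\lambda,\gamma\ra=\pp_{-\lambda}(\gamma)\vac .$$
A single class in place of $\gamma$ stands for the constant list. The vector
$|\lambda,\gamma\ra$ is the image of $\gamma_1\times\gamma_2\times\cdots$ under the
Nakajima cycle
$$\Gamma_\lambda\subset(\An)^{l(\lambda)}\times\Hb_m(\An).$$
This is the closure of the locus where the points $\xi_k\in\An$ are distinct and the
subscheme has length $\lambda_k$ at $\xi_k$. It has dimension $m+l(\lambda)$ and is
proper over both factors.

We have $\FF=\FF_1\otimes\dots\otimes\FF_{n+1}$, where $\FF_i$ is generated by the
$\pp_{-k}(p_i)$. Restriction identifies $\FF_i$ with the Fock space of $U_i$.

\subsection{The basic representation}

Let $e_{ij}$ be the matrix units of $\mathfrak{gl}(n+1)$. In the basic representation
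of $\widehat{\mathfrak{gl}}(n+1)$ we have
$$[x(k),x'(l)]=[x,x'](k+l)+k\,\delta_{k+l,0}\,\mathrm{tr}(xx'),$$
and the $x(k)$ with $k\ge0$ kill the highest vector. The common kernel of the
$e_{ii}(0)$, tensored with $K$, is identified with $\FF$ by sending the highest vector
to $\vac$ and setting, for $k>0$,
$$\pp_{\pm k}(E_i)=e_{ii}(\pm k)-e_{i+1,i+1}(\pm k),\qquad
\pp_{-k}(1)=\mathrm{Id}(-k),\qquad
\pp_k(1)=-\frac{\mathrm{Id}(k)}{(n+1)^2t_1t_2}.$$
For $\alpha=\alpha_{ij}$, the normally ordered product
$$\kappa_{\alpha,k}=\begin{cases}e_{ji}(k)e_{ij}(-k),&k\le0,\\
e_{ij}(-k)e_{ji}(k),&k>0\end{cases}$$
preserves each $\FF^{(m)}$, and vanishes there for large $|k|$. On $\FF$ we have
\begin{equation}\label{normal}
e_{ji}(k)e_{ij}(-k)=\kappa_{\alpha,k}+\max(k,0).
\end{equation}

\subsection{The operator formula}

A curve in $\Hb_m(\An)$ has a degree $k$ against $D=c_1(\mathcal O^{[m]})$. Its
universal subscheme sweeps out an effective compact $1$-cycle on $\An$, of class
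$\beta=\sum d_iE_i$. Here $d_i$ is the degree of the curve against the divisor
$(1,\omega_i)$ induced by $\omega_i$. The pair $(\beta,k)$ determines the curve class.
We set $s^\beta=\prod s_i^{d_i}$ and define
$$\Theta=\sum_\beta s^\beta\,\Theta_\beta,\qquad
\la A|\Theta_\beta|A'\ra=\sum_k q^k\,\la A,A'\ra^{\Hb}_{0,2,(\beta,k)} .$$
The class $(0,0)$ is omitted, and the invariants are defined by equivariant residues.
Curves with $\beta=0$ are called punctual.

\begin{thm}[Maulik--Oblomkov]\label{main}
We have $\Theta=\hbar\,(\Omega_0+\Omega_+)$, where
\begin{align*}
\Omega_0&=-\sum_{k\ge1}\Big[(n+1)t_1t_2\,\pp_{-k}(1)\pp_k(1)
+\sum_{i=1}^n\pp_{-k}(E_i)\pp_k(\omega_i)\Big]\log\frac{1-y^k}{1-y},\\
\Omega_+&=\sum_{\alpha>0}\sum_{k\in\ZZ}\kappa_{\alpha,k}\,\log(1-y^ks^\alpha).
\end{align*}
\end{thm}

Expanding the logarithm gives
\begin{equation}\label{omegad}
\Omega_+=\sum_{\alpha>0}\sum_{d\ge1}s^{d\alpha}\,\Omega_{d\alpha},\qquad
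\Omega_{d\alpha}=-\frac1d\sum_k y^{dk}\kappa_{\alpha,k}.
\end{equation}

\subsection{Overview of proof}

Section~\ref{prelim} shows that a class $\beta\ne0$ contributes only if
$\beta=d\alpha$, and that $\Theta_{d\alpha}$ is a series in the $\pp_k(\alpha)$ whose
coefficients depend only on $d$. In Section~\ref{geom} we compute this series for $d=1$
on $\AAA_1$, and find a relation between $d$ and $d-1$ on $\AAA_2$.
Section~\ref{oper} checks the same statements for $\Omega_+$ and shows that the
relation has at most one solution. Section~\ref{proofs} adds the punctual term and
concludes.

\section{Preliminary lemmas}\label{prelim}

\subsection{Standard facts}

We use virtual localization \cite{gp} and the compatibility of virtual classes with
base change \cite{bf}. We also use the following three facts. They come from
identities of virtual classes, and so apply to equivariant residues.

\begin{enumerate}
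\item[(F1)] The operators of quantum multiplication by divisors commute. By the divisor
equation they are
$$M_D=M_D^{cl}+q\partial_q\Theta,\qquad
M_{(1,\omega_i)}=M^{cl}_{(1,\omega_i)}+s_i\partial_{s_i}\Theta .$$
\item[(F2)] The small quantum cohomology of $X\times X'$ is the tensor product of those
of the factors \cite{beh}. By the divisor equation, its two-point operator is
$\Theta^X\otimes1+1\otimes\Theta^{X'}$.
\item[(F3)] Let $J$ be a fixed point of $\Hb_m(\CC^2)$, and define the vector
$\Psi_J(z)$ by
$$\la A|\Psi_J(z)\ra=A|_J+\sum_{k>0}q^k\Big\la A,\frac{[J]}{z-\psi}\Big\ra_{0,2,k}.$$
The divisor equation and the topological recursion relation give
$z\,q\partial_q\Psi_J=(M_D-D|_J)\Psi_J$; see \cite{giv}.
\end{enumerate}

\subsection{Deformation}

A \emph{matching} $\sigma$ between partitions $\lambda$ and $\mu$ is a bijection from
some of the indices of $\lambda$ to some of the indices of $\mu$, such that
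$\lambda_k=\mu_{\sigma(k)}$. It may be empty. Given a root $\alpha$ and labels
$\gamma,\gamma'$ on the parts of $\lambda,\mu$, put
$$I_\sigma=\prod_{k\text{ matched}}\la\gamma_k,\gamma'_{\sigma(k)}\ra
\prod_{k\text{ unmatched}}\la\gamma_k,\alpha\ra
\prod_{l\text{ unmatched}}\la\gamma'_l,\alpha\ra .$$
Consider a family of degree-preserving operators $\Phi_\alpha$, one for each $n$ and
each positive root $\alpha$ of $\An$. We call it \emph{universal} if
$$\la\lambda,\gamma|\Phi_\alpha|\mu,\gamma'\ra=\sum_\sigma C_\sigma I_\sigma$$
with coefficients $C_\sigma\in\QQ((q))$ depending only on $\lambda,\mu,\sigma$. By
averaging, we take the $C_\sigma$ to be invariant under permutations of equal parts.

\begin{prop}\label{universal}
If $\beta\neq0$ is not a multiple of a root, then $\Theta_\beta=0$. For each $d\ge1$,
the family $\hbar^{-1}\Theta_{d\alpha}$ is universal.
\end{prop}

We first recall the standard deformation of $\An$. The hypersurface
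$$Y=\{uv=z_1\cdots z_{n+1}\}\subset\CC^{n+3}$$
maps to $B=\CC^{n+1}/\CC(1,\dots,1)$ through the coordinates $z_k$. The torus scales
$u$, $v$, $z_k$ with weights $(n+1)t_1$, $(n+1)t_2$, $\hbar$. The simultaneous
resolution $\cS\to Y$ is projective, and is covered by charts
$\cU_k\cong\CC^2\times B$ with fiber coordinates
$$u_k=\frac{u}{z_1\cdots z_{k-1}},\qquad v_k=\frac{v}{z_{k+1}\cdots z_{n+1}},\qquad
u_kv_k=z_k .$$
The fiber over $0\in B$ is $\An$, and $H_2(\cS)=H_2(\An)$.

For $\alpha=\alpha_{ij}$, let $H_\alpha\subset B$ be the hyperplane $z_i=z_j$. The
classes of compact curves in a fiber $\cS_\tau$ are the sums of positive roots $\alpha$
with $\tau\in H_\alpha$. Over a general point of $H_\alpha$ there is just one
irreducible compact curve. The closure $\mathcal C_\alpha$ of the union of these
curves is given by $u_i=z_j=0$ in $\cU_i$, by $z_i=z_j=0$ in $\cU_k$ for $i<k<j$, and
by $v_j=z_i=0$ in $\cU_j$. It misses the other charts. Thus $\mathcal C_\alpha$ is flat
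over $H_\alpha$, with central fiber $E_i+\dots+E_{j-1}$.

\begin{proof}[Proof of Proposition~\ref{universal}]
Fix $\beta\ne0$, a power of $q$, and partitions $\lambda,\mu$ of $m$. Put
$r=l(\lambda)+l(\mu)$. All products in this proof are taken over $B$.

\emph{A cycle on $\cS^r$.} The relative Hilbert scheme $\cX$ of $\cS$ is smooth over
$B$ and projective over the affine variety $\Sym^mY$. Hence every stable map lies over
one point of $\Sym^mY$, and the two-point evaluation map to $\cX\times\cX$ is proper.
The virtual class of the family has dimension $n+2m-1$.

The definition of $\Gamma_\lambda$ makes sense over $B$. It gives a cycle of dimension
$n+m+l(\lambda)$, which specializes to the original one because $\cS$ is \'etale
locally a product. Intersect the virtual class with $\Gamma_\lambda\times\Gamma_\mu$
over $\cX\times\cX$, and push forward to $\cS^r$. The result is a class
$$\Xi\in A^T_{n+r-1}(Z).$$
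Here $Z\subset\cS^r$ is the closed set of tuples $(\xi,\xi')$ such that $\beta$ is
effective on their fiber $\cS_\tau$, and the cycles $\sum\lambda_k\xi_k$ and
$\sum\mu_l\xi'_l$ have the same image in $\Sym^mY$. By base change, the chosen
coefficient of $\la\lambda,\gamma|\Theta_\beta|\mu,\gamma'\ra$ is the integral of
$\gamma\times\gamma'$ over the Gysin restriction $0^!\,\Xi$ to the central fiber.

\emph{The dimension of $Z$.} Stratify a fiber of $Z\to B$ by recording which of the $r$
points lie on compact curves and which of the others coincide. A point on a compact
curve contributes one dimension. The other points form clusters, each contributing two
dimensions and containing at least one $\xi_k$ and one $\xi'_l$. So a stratum has
dimension at most $r$, with equality only if each cluster is a pair $\xi_k=\xi'_l$
with $\lambda_k=\mu_l$.

Since $Z$ lies over $\bigcup H_\alpha$, we get $\dim Z\le n+r-1$, and a component of
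this dimension dominates some $H_\alpha$. In that case $\beta=d\alpha$. This proves
the first claim. For $\beta=d\alpha$, the components of dimension $n+r-1$ are indexed
by matchings. The component $Z_\sigma$ is the product of a diagonal of
$\cS|_{H_\alpha}$ for each matched pair and a copy of $\mathcal C_\alpha$ for each
unmatched index. Therefore
$$\Xi=\sum_\sigma C_\sigma[Z_\sigma],\qquad C_\sigma\in\QQ .$$
Each $Z_\sigma$ is flat over $H_\alpha$, whose normal weight in $B$ is $\hbar$. So
$0^![Z_\sigma]$ is $\hbar$ times the class of its central fiber, and the integral of
$\gamma\times\gamma'$ over it is $\hbar I_\sigma$.

\emph{Independence of $n$ and $\alpha$.} Let $\alpha=\alpha_{ij}$, and let
$\cS^\circ\subset\cS$ be the open set where $z_k\neq0$ for all $k\ne i,j$. Every
$Z_\sigma$ meets $(\cS^\circ)^r$. Since $\cS^\circ$ is the preimage of an open subset
of $Y$, the restriction of $\Xi$ to $(\cS^\circ)^r$ is computed by stable maps to the
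Hilbert scheme of $\cS^\circ$. The multiplicities $C_\sigma$ thus depend only on the
family $\cS^\circ\to B$, and not on the torus action. Dividing $u$ by the unit
$\prod_{k\ne i,j}z_k$ turns the equation of $Y$ into $uv=z_iz_j$. This identifies
$\cS^\circ$ with the corresponding open set in the pullback of the $\AAA_1$ family
under $z_i-z_j\colon B\to\CC$. Hence the $C_\sigma$ are those of $\AAA_1$.
\end{proof}

\subsection{Factorization}

\begin{lem}\label{local}
\textup{(i)} The operator $\Theta_0$ is the sum of the two-point operators of the
$\Hb(U_i)$, each acting on its factor $\FF_i$.

\textup{(ii)} On $\AAA_2$, the operator $\Theta_{dE_1}$ commutes with all $\pp_k(p_3)$.
\end{lem}

\begin{proof}
A $T$-fixed stable map parametrizes subschemes supported on $\{p_1,\dots,p_{n+1}\}$ in
case (i), and on $E_1\cup\{p_3\}$ in case (ii). Its localization contribution depends
only on the formal neighborhood of this set. We may therefore replace the surface by
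$U_1\sqcup\dots\sqcup U_{n+1}$, respectively by $(U_1\cup U_2)\sqcup U_3$. The
components of the Hilbert scheme of a disjoint union are products of Hilbert schemes,
so (F2) gives both claims.
\end{proof}

We call a family $\Phi_\alpha$ \emph{pure} if
$$\Phi_\alpha=\sum_{|\lambda|=|\mu|>0}f_{\lambda\mu}\,
\pp_{-\lambda}(\alpha)\,\pp_{-\mu}(\alpha)^*$$
with $f_{\lambda\mu}\in\QQ((q))$ independent of $n$ and $\alpha$. By \eqref{heis}, a
pure family is universal: the matching records which operators of the two insertions
are contracted with each other. Vectors of positive degree in $\FF_1$ and $\FF_2$ are
orthogonal. So for $A\in\FF_1^{(m)}$ and $A'\in\FF_2^{(m)}$ we have
\begin{equation}\label{test}
\la A|\Phi_{E_1}|A'\ra=\sum_{|\lambda|=|\mu|=m}f_{\lambda\mu}\,
\la A|\lambda,E_1\ra\,\la A'|\mu,E_1\ra .
\end{equation}

\begin{prop}\label{pure}
For each $d\ge1$, the family $\hbar^{-1}\Theta_{d\alpha}$ is pure.
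\end{prop}

\begin{proof}
For a universal family,
$\la\lambda,p_1|\Phi_{E_1}|\mu,p_2\ra=C_\emptyset I_\emptyset$ with $I_\emptyset\ne0$.
By \eqref{test}, the coefficient $C_\emptyset$ of a pure family is a nonzero rational
multiple of $f_{\lambda\mu}$. So we can subtract a pure family from
$\hbar^{-1}\Theta_{d\alpha}$ to obtain a universal family $\Phi$ with $C_\emptyset=0$
for all $\lambda,\mu$. On $\AAA_2$, the operator $\Phi_{E_1}$ commutes with the
$\pp_k(p_3)$, by Lemma~\ref{local} and because $\la p_3,E_1\ra=0$.

Given $\sigma$, label the matched parts by $p_3$, the other parts of $\lambda$ by
$p_1$, and the other parts of $\mu$ by $p_2$. Then $I_{\sigma'}=0$ unless $\sigma'$
matches the same two sets of indices as $\sigma$. The matrix element of $\Phi_{E_1}$ is
therefore a nonzero multiple of $C_\sigma$. On the other hand, we can move the
operators labelled $p_3$ across $\Phi_{E_1}$ and contract them. What remains is a
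matrix element between $\FF_1$ and $\FF_2$, which is zero. Hence $\Phi=0$.
\end{proof}

\section{Geometric calculations}\label{geom}

Give the variable $x_k$ degree $k$, and write $x_\lambda=\prod x_{\lambda_k}$. Define
polynomials $g_m\in\QQ[y][x_1,\dots,x_m]$, homogeneous of degree $m$, by
\begin{equation}\label{G}
G=\exp\Big(\sum_{k\ge1}\frac{y^k-1}{k}\,x_k\Big)=1+(1-y)\sum_{m\ge1}g_m .
\end{equation}
The coefficient of $x_m$ in $g_m$ is nonzero. We write $g_m(\alpha)$ for the operator
obtained by substituting $x_k=\pp_{-k}(\alpha)$.

\subsection{A descendent vector for the plane}

Let $T$ act on $\CC^2$ with independent weights $a,b$, and let $L$ be the axis with
tangent weight $a$. Write the Fock space of $\CC^2$ as $K[x_1,x_2,\dots]$, where
$x_k=\pp_{-k}(L)=b\,\pp_{-k}(1)$, and put $\partial_k=\partial/\partial x_k$. In these
variables, \cite[Theorem 1]{op} states that $M_D=a\,\mathsf A+b\,\mathsf B$, where
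\begin{equation}\label{AB}
\begin{aligned}
\mathsf A&=\sum_k c_k\,kx_k\partial_k+\frac12\sum_{k,l}(k+l)\,x_kx_l\,\partial_{k+l},\\
\mathsf B&=\sum_k c_k\,kx_k\partial_k-\frac12\sum_{k,l}kl\,x_{k+l}\,\partial_k\partial_l,
\end{aligned}
\end{equation}
and
\begin{equation}\label{ck}
c_k=\frac k2\,\frac{y^k+1}{y^k-1}-\frac12\,\frac{y+1}{y-1}
=\frac{1-k}2+q\partial_q\log\frac{1-y^k}{1-y}.
\end{equation}

\begin{lem}\label{ode}
We have $\mathsf Bg_m=0$ and $\mathsf Ag_m=\big(m\,q\partial_q-\binom m2\big)g_m$.
\end{lem}

\begin{proof}
Note that $k\partial_kG=(y^k-1)G$. The equation $\mathsf BG=0$ follows from
$$c_k(y^k-1)=\frac{k-1}2(y^k+1)-(y+\dots+y^{k-1})
=\frac12\sum_{i+j=k}(y^i-1)(y^j-1).$$
Let $\mathsf N=\sum kx_k\partial_k$. Then
$(2q\partial_q-\mathsf N)G=\sum(y^k+1)x_k\,G$, and so
$$\mathsf N(2q\partial_q-\mathsf N)G
=\Big[\sum_kk(y^k+1)x_k+\sum_{k,l}(y^{k+l}-1)x_kx_l\Big]G
=\Big[2\mathsf A+\frac{y+1}{y-1}\,\mathsf N\Big]G .$$
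Taking the part of degree $m$ and dividing by $1-y$, we get
$$2\mathsf Ag_m=m\Big(2q\partial_q-\frac{2y}{1-y}-m+\frac{1+y}{1-y}\Big)g_m
=m(2q\partial_q+1-m)g_m .$$
This is the second equation.
\end{proof}

Let $J$ be the subscheme of $L$ of length $m$ supported at the origin, and put
$$V=\frac{\Psi_J(ma)}{m!\,a^m}.$$
The tangent weights at $J$ are $ka$ and $b-(k-1)a$ for $1\le k\le m$. None is a negative
multiple of $a$, so $ma-\psi$ is invertible on every fixed locus that contributes, and
$V$ is well defined.

\begin{lem}\label{vertex}
We have $V=(-1)^mg_m$.
\end{lem}

\begin{proof}
Since $D|_J=-\binom m2a$, both vectors are power series solutions of
\begin{equation}\label{qde}
ma\,q\partial_qV=\Big(a\,\mathsf A+b\,\mathsf B+\tbinom m2a\Big)V,
\end{equation}
by (F3) and Lemma~\ref{ode}. At $q=0$, the eigenvalues of the operator on the right are
the differences $D|_{J'}-D|_J$ over the fixed points $J'$. For $J'\ne J$ the
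coefficient of $b$ in this difference is nonzero. Hence a power series solution is
unique up to a constant factor.

To find the factor, set $q=0$ and pair with the unit class $1=x_1^m/(m!\,b^m)$. For $V$
the result is $1/(m!\,a^m)$. The coefficient of $x_1^m$ in $(-1)^mg_m$ at $q=0$ is
$1/m!$. So for this vector the result is $b^m\la1|1\ra=b^m/(m!\,a^mb^m)$, which is
the same.
\end{proof}

\subsection{Degree one}

\begin{prop}\label{degone}
For every positive root $\alpha$,
$$\Theta_\alpha=\hbar\sum_{m\ge1}q^{1-m}g_m(\alpha)\,g_m(\alpha)^* .$$
\end{prop}

\begin{proof}
We work on $\AAA_1$, with $E=E_1$. Let $a$ be the tangent weight of $E$ at $p_1$. The
variety $X=\Hb_m(\AAA_1)$ contains the Lagrangian subvariety
$P=\Hb_m(E)\cong\mathbf P^m$. Let $J_i\in P$ be the divisor $mp_i$, and let
$\ell\subset P$ be the line through $J_1$ and $J_2$. Its tangent weights at these
points are $ma$ and $-ma$. The universal subscheme over $\ell$ is a cover $E\to\ell$ of
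degree $m$. Thus $\mathcal O^{[m]}|_\ell$ has rank $m$ and Euler characteristic $1$,
and $D\cdot\ell=1-m$.

We compute $\la A|\Theta_E|A'\ra$ by localization, for $A\in\FF_1^{(m)}$ and
$A'\in\FF_2^{(m)}$. A fixed map contributes only if its markings lie over the cycles
$mp_1$ and $mp_2$. Its composition with the Hilbert--Chow morphism is a map of degree
one to $\Sym^mE$. So exactly one component is not contracted by the composition, and
it maps isomorphically to the line joining these cycles. The general divisor on that
line is reduced, so this component maps isomorphically to $\ell$. The rest of the curve
is attached at $J_1$ and $J_2$, and maps to $\Hb_m(U_1)$ and $\Hb_m(U_2)$. Virtual
localization gives
$$\la A|\Theta_E|A'\ra=q^{1-m}\,
\frac{e(H^1(\ell,T_X))}{e(H^0(\ell,T_X)^{\mathrm{mov}})}\,
\la A|\Psi_{J_1}(ma)\ra\,\la A'|\Psi_{J_2}(-ma)\ra .$$

We have $T_P|_\ell=\mathcal O(2)\oplus\mathcal O(1)^{m-1}$, and the normal bundle of $P$
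is $T^*_P$ twisted by the weight $\hbar$. Therefore $H^1(\ell,T_X)$ is
$H^1(\ell,T_\ell^*)$ twisted by $\hbar$, and its Euler class is $\hbar$. Also
$H^0(\ell,T_X)=H^0(\ell,T_P)$. Evaluation identifies the moving part of this space with
$T_{J_1}P\oplus T_{J_2}P$, whose Euler class is $m!\,a^m\cdot m!\,(-a)^m$. Hence
$$\la A|\Theta_E|A'\ra=\hbar\,q^{1-m}\la A|V_1\ra\la A'|V_2\ra,$$
where $V_i$ is the vector $V$ for the chart $U_i$ and the axis $E\cap U_i$.

Let $f_{\lambda\mu}$ be the coefficients of the pure family $\hbar^{-1}\Theta_\alpha$.
The class $|\lambda,E\ra$ restricts to $x_\lambda$ on each chart. Comparison with
\eqref{test} therefore yields
\begin{equation}\label{edge}
\sum_{|\lambda|=|\mu|=m}f_{\lambda\mu}\,x_\lambda\otimes x_\mu=q^{1-m}\,V_1\otimes V_2 .
\end{equation}
By Lemma~\ref{vertex}, the right side is $q^{1-m}g_m\otimes g_m$.
\end{proof}

\subsection{A relation on $\AAA_2$}

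\begin{prop}\label{wdvv}
On $\AAA_2$ we have, for $d\ge2$,
\begin{equation}\label{rel}
d\,[\Theta_{dE_1},\Theta_{E_2}]+(d-1)\,[\Theta_{(d-1)E_1},\Theta_{E_1+E_2}]=0 .
\end{equation}
\end{prop}

\begin{proof}
Take the coefficient of $s_1^ds_2$ in $[M_{(1,\omega_1)},M_{(1,\omega_2)}]=0$. By
Proposition~\ref{universal}, $\Theta_{kE_1+E_2}=0$ for $k\ge2$. So the classical
operators do not contribute, and $[s_1\partial_{s_1}\Theta,s_2\partial_{s_2}\Theta]$
contributes only the two terms shown.
\end{proof}

\section{Operator calculations}\label{oper}

\subsection{Vertex operators}

\begin{lem}\label{fk}
For each $d\ge1$ the family $\Omega_{d\alpha}$ is pure, and
$$\Omega_\alpha=\sum_{m\ge1}q^{1-m}g_m(\alpha)\,g_m(\alpha)^* .$$
\end{lem}

\begin{proof}
Let $\alpha=\alpha_{ij}$. By the Frenkel--Kac construction \cite{fk}, the currents
$\sum e_{ij}(k)z^{-k}$ and $\sum e_{ji}(k)w^{-k}$ are the vertex operators of $\alpha$
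and $-\alpha$. Their product acts on $\FF$ by
\begin{multline*}
\sum_{k,l}e_{ji}(k)e_{ij}(l)\,w^{-k}z^{-l}\\
=\frac{zw}{(w-z)^2}\,
\exp\Big(\sum_{k>0}\frac{z^k-w^k}k\,\pp_{-k}(\alpha)\Big)
\exp\Big(\sum_{k>0}\frac{w^{-k}-z^{-k}}k\,\pp_k(\alpha)\Big),
\end{multline*}
expanded in powers of $z/w$. Set $z=yw$ and take the coefficient of $w^0$. By
\eqref{G} and $\pp_k(\alpha)=(-1)^k\pp_{-k}(\alpha)^*$, we obtain
$$\sum_ky^k\,e_{ji}(k)e_{ij}(-k)
=\frac y{(1-y)^2}+\sum_{m\ge1}(-1)^my^{1-m}g_m(\alpha)\,g_m(\alpha)^* .$$
By \eqref{normal}, normal ordering removes exactly the term $y/(1-y)^2$. This gives the
formula for $\Omega_\alpha$. By \eqref{omegad}, $d\,\Omega_{d\alpha}$ is obtained from
it by the substitution $y\mapsto y^d$.
\end{proof}

\subsection{Commutation relations}

\begin{lem}\label{casimir}
Relation \eqref{rel} holds with $\Omega$ in place of $\Theta$.
\end{lem}

\begin{proof}
By \eqref{omegad}, the left side becomes
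$$\sum_{k,l}y^{dk+l}\,\big[\kappa_{E_1,k},\ \kappa_{E_2,l}+\kappa_{E_1+E_2,k+l}\big].$$
By \eqref{normal} we may ignore the normal ordering. It is then enough to see that
$$Q=e_{32}(l)e_{23}(-l)+e_{31}(k+l)e_{13}(-k-l)$$
commutes with $e_{12}(-k)$ and $e_{21}(k)$. Indeed,
\begin{align*}
[e_{12}(-k),Q]&=e_{32}(l)e_{13}(-k-l)-e_{32}(l)e_{13}(-k-l)=0,\\
[e_{21}(k),Q]&=-e_{31}(k+l)e_{23}(-l)+e_{31}(k+l)e_{23}(-l)=0 .\qedhere
\end{align*}
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{rigid}
If $\Phi$ is pure and $[\Phi_{E_1},\Omega_{E_2}]=0$ on $\AAA_2$, then $\Phi=0$.
\end{lem}

\begin{proof}
Suppose $\Phi\neq0$, and let $m$ be the least size $|\lambda|$ for which some
$f_{\lambda\mu}\ne0$. Consider the ring homomorphism
$$\pi\colon\FF\to K[x_1,x_2,\dots],\qquad
\pp_{-k}(\gamma)\mapsto\la\gamma,E_1\ra\,x_k .$$
By \eqref{heis}, $\la\mu,E_1|A\ra$ is a fixed nonzero multiple of the coefficient of
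$x_\mu$ in $\pi(A)$. So on $\FF^{(m)}$ we have $\Phi_{E_1}=\overline\Phi\circ\pi$, where
$\overline\Phi$ is a nonzero linear map on polynomials of degree $m$.

Take $1\le k\le m$ and $A_1\in\FF_1^{(m-k)}$, and put $A=\pp_{-k}(p_3)A_1$. Then
$\pi(A)=0$. Hence $\Phi_{E_1}$ kills $A$, and so also $\Omega_{E_2}A$. Since
$\la p_1,E_2\ra=0$, Lemma~\ref{fk} gives
$$\Omega_{E_2}A=q^{1-k}\,\la g_k(E_2)\vac\,|\,\pp_{-k}(p_3)\vac\ra\cdot g_k(E_2)A_1 .$$
The scalar factor is nonzero, because $x_k$ occurs in $g_k$ and $p_3\in E_2$. As
$\la E_2,E_1\ra=1$, we conclude that $\overline\Phi$ kills $g_k\,\pi(A_1)$. But $\pi$
maps $\FF_1$ onto the polynomial ring, and the $g_k$ generate the ideal
$(x_1,x_2,\dots)$. Thus $\overline\Phi=0$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{proofs}

\subsection{Punctual contribution}

By (F1), \eqref{AB} and \eqref{ck}, the two-point operator of $\Hb(U_i)$ is
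$$\hbar\sum_kkx_k\partial_k\,\log\frac{1-y^k}{1-y},\qquad\text{where}\quad
kx_k\partial_k=-\frac{\pp_{-k}(p_i)\pp_k(p_i)}{\la p_i,p_i\ra}.$$
Writing the inverse of the Poincar\'e pairing in two bases, we have
$$\sum_i\frac{p_i\otimes p_i}{\la p_i,p_i\ra}
=(n+1)t_1t_2\,1\otimes1+\sum_iE_i\otimes\omega_i .$$
Lemma~\ref{local}(i) now gives $\Theta_0=\hbar\,\Omega_0$.

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{universal}, it remains to show that
$\Theta_{d\alpha}=\hbar\,\Omega_{d\alpha}$. We use induction on $d$, for all $n$ and
$\alpha$ at once. The case $d=1$ is Proposition~\ref{degone} together with
Lemma~\ref{fk}.

Let $d\ge2$. The family $\Phi_\alpha=\hbar^{-1}\Theta_{d\alpha}-\Omega_{d\alpha}$ is
pure, by Proposition~\ref{pure} and Lemma~\ref{fk}. Both $\hbar^{-1}\Theta$ and $\Omega$
satisfy \eqref{rel}, and by induction they agree in the classes $E_2$, $E_1+E_2$ and
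$(d-1)E_1$. Subtracting the two relations gives $[\Phi_{E_1},\Omega_{E_2}]=0$. Hence
$\Phi=0$ by Lemma~\ref{rigid}. \qed

\medskip
By (F1), the theorem also gives quantum multiplication by every divisor.

\section{The plane revisited}\label{plane}

The proof of the theorem is complete. We finish by showing that the values \eqref{ck},
which were quoted from \cite{op}, also follow from \eqref{edge}.

The proof in \cite{op} has two parts. The first, in Sections 3.1--3.5 there, uses the
classical formula of Lehn \cite{lehn}, a dimension count and the reduced virtual class.
It shows that $M_D=a\,\mathsf A+b\,\mathsf B$ has the shape \eqref{AB} for some series
$c_k\in\QQ[[q]]$, with $c_1=0$ and $c_k(0)=(1-k)/2$. The second part computes the $c_k$
by analyzing broken curves. We assume only the first.

\begin{prop}
The series $c_m$ are given by \eqref{ck}.
\end{prop}

\begin{proof}
Our proof of Theorem~\ref{main} for one point uses only $c_1=0$. It gives
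$\Theta E_1=2\hbar\log(1-s_1)E_1$ on $\AAA_1$. In $\Hb_2(\CC^2)=\CC^2\times\AAA_1$, the
class $x_2$ is proportional to $E_1$, and the exceptional curve has degree $1$ against
$D$. This gives \eqref{ck} for $c_2$.

Let $m\ge3$, and assume \eqref{ck} for $k<m$. Then the two equations of Lemma~\ref{ode}
hold modulo $x_m$. Equations \eqref{qde} and \eqref{edge} were obtained without using
the values of the $c_k$. By \eqref{edge}, $V_1$ is a multiple, by an element of $K$, of
a polynomial $h$ with coefficients in $\QQ((q))$. The monomial $x_1^m$ occurs in $V_1$,
because $\la1|V_1\ra\neq0$. So we may scale $h$ to have the same coefficient of $x_1^m$
as $g_m$. Equation \eqref{qde} becomes
$$a\Big(\mathsf A+\tbinom m2-m\,q\partial_q\Big)h+b\,\mathsf Bh=a\,\varphi\,h$$
for some $\varphi\in K$. Since $x_1^m$ does not occur in $\mathsf Bh$, we have
$\varphi\in\QQ((q))$. As $a$ and $b$ are independent, the equation splits:
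$$\mathsf Bh=0,\qquad\Big(\mathsf A+\tbinom m2-m\,q\partial_q\Big)h=\varphi\,h .$$

The operator $\mathsf B$ sends $x_\lambda$ to $(\sum_k\lambda_kc_{\lambda_k})x_\lambda$
plus monomials with fewer factors. For $\lambda\ne(1^m)$ this diagonal entry has nonzero
constant term. Now $\mathsf B(h-g_m)$ is a multiple of $x_m$. Looking at a monomial of
$h-g_m$ with the most factors, we find $h=g_m+\epsilon\,x_m$ for some scalar
$\epsilon$. The second equation then reads
$$\frac{m\epsilon}2\sum_{k+l=m}x_kx_l\equiv\varphi\,g_m\pmod{x_m}.$$
Since $m\ge3$, the coefficient of $x_1^m$ gives $\varphi=0$, and then $\epsilon=0$. So
$\mathsf Bg_m=0$. The coefficient of $x_m$ in this equation determines $c_m$, and by
Lemma~\ref{ode} the value \eqref{ck} is the solution.
\end{proof}

\end{document}
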